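\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Strassen's conjecture and $\lowercase{e}$-computability]
{Strassen's conjecture for $\lowercase{e}$-computable forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short linear algebra proof of the theorem of Carlini, Catalisano,
Chiantini, Geramita and Woo that the Waring rank is additive on sums of
$e$-computable forms in disjoint sets of variables. The proof does not need
their assumption that the apolar ideals vanish in degree $e$. A variant of it
allows $e$ to depend on the summand.
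\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $F$ be
a form of degree $d$ in $S=k[x_0,\ldots,x_n]$. A \emph{Waring decomposition} of
$F$ is an expression
\[
F=L_1^d+\cdots+L_r^d,\qquad L_j\in S_1,
\]
and the smallest possible $r$ is the \emph{rank} of $F$, written $\rk(F)$.

Suppose that $F_1,\ldots,F_m$ are forms of degree $d\geq2$ in disjoint sets of
variables. The symmetric version of Strassen's Conjecture \cite{Str} predicts
that
\begin{equation}\label{add}
\rk(F_1+\cdots+F_m)=\rk(F_1)+\cdots+\rk(F_m).
\end{equation}
The inequality $\leq$ is clear, so the problem is one of lower bounds. Shitov
disproved the original conjecture for tensors \cite{Shi}, and he has announced
symmetric counterexamples as well (see the account in \cite{Li}). Nevertheless,
\eqref{add} holds for many natural families of forms.

Carlini, Catalisano and Geramita proved \eqref{add} for monomials \cite{CCG}.
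Woo adapted their argument to all forms whose rank is computed by one linear
form \cite{Woo}. Carlini, Catalisano, Chiantini, Geramita and Woo then
introduced $e$-computable forms (Definition \ref{ecomp} below). Their main
result \cite[Theorem 5.5]{CCCGW} says that \eqref{add} holds if each $F_i$ is an
$e$-computable form in at least two variables which is annihilated by no
non-zero differential operator of degree $e$. Other sufficient conditions can be
found in \cite{CCC,CCO,Tei}.

The proofs in \cite{CCG,Woo,CCCGW} have a common plan. The number of points in a
decomposition is bounded below through the Hilbert function of an Artinian
reduction. This is compared with the colength of an intersection
$J_1\cap\cdots\cap J_m$ of ideals attached to the summands, and that colength is
found by induction with exact sequences. The result falls short by $m-1$, and
the loss is recovered by a separate study of degree $e$. In \cite{CCCGW} this
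study consists of two claims on ``uniform'' forms, which rely on a structure
result for minimal decompositions \cite[Proposition 3.6]{CCCGW}.

Here we simply exhibit enough linearly independent functions on the points of a
decomposition. For each $i$ we take a monomial basis modulo $J_i$ and replace
its element $1$, the only one shared with the other summands, by the form $t_i$
which computes the rank of $F_i$. We then sort the resulting forms by their
degree modulo $e$. There is no loss to recover, and we need no Hilbert
functions, no exact sequences and no information on decompositions of the $F_i$.

Several ingredients come from the earlier proofs. The subset of points we use,
the form $t_1+\cdots+t_m$ and the passage to the ideals $J_i$ are as in
\cite{CCG,CCCGW}. Our last step, the independence of $t_1,\ldots,t_m$, is the
argument of Claim 2 in \cite[Proposition 3.5]{Woo}; it also occurs in
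\cite{CCG,CCCGW}. Testing the independence of functions on a finite set by
looking at terms of top degree is a classical device.

The paper is arranged as follows. Section \ref{basic} contains the definitions.
In Section \ref{lower} we bound the rank of a sum of arbitrary forms in disjoint
variables, and in Section \ref{strassen} we read off the theorem of
\cite{CCCGW}, with fewer hypotheses. These three sections use no outside
results. In Section \ref{mixed}, which is not needed for that theorem, we let
$e$ vary with the summand. Section \ref{examples} gives two examples.

\section{Basic facts}\label{basic}

Let $T=k[X_0,\ldots,X_n]$ act on $S$ by $X_i\circ F=\partial F/\partial x_i$.
The \emph{apolar ideal} of $F\in S_d$ is the homogeneous ideal
\[
F^\perp=\{g\in T\mid g\circ F=0\}.
\]
It contains all forms of degree greater than $d$. We identify a linear form
$a_0x_0+\cdots+a_nx_n$ with the point $(a_0,\ldots,a_n)\in k^{n+1}$, at which
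elements of $T$ can be evaluated. We only need the easy half of the Apolarity
Lemma.

\begin{lem}\label{apolar}
Let $\X\subset k^{n+1}$ be the set of points of a Waring decomposition of $F$.
If a form $g\in T$ vanishes on $\X$, then $g\circ F=0$.
\end{lem}

\begin{proof}
We may assume that $a=\deg g\leq d$. If the linear form $L$ corresponds to the
point $p$, then $g\circ L^d=\frac{d!}{(d-a)!}\,g(p)\,L^{d-a}$, as one checks
when $g$ is a monomial. Now sum over the decomposition.
\end{proof}

\begin{defn}[{\cite[Definition 3.5]{CCCGW}}]\label{ecomp}
Let $e>0$. A form $F\in S_d$ is \emph{$e$-computable} if there is an ideal
$I\subset T$, generated in degree $e$, such that
\[
e\cdot\rk(F)=\dim_k T/\big((F^\perp:I)+(t)\big)
\]
for general $t\in I_e$. We then say that $I$ \emph{computes} the rank of $F$.
\end{defn}

\section{Lower bound for the rank of a sum}\label{lower}

From now on, for $i=1,\ldots,m$, we let
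\[
S^{[i]}=k[x_{i,0},\ldots,x_{i,n_i}],\qquad
T^{[i]}=k[X_{i,0},\ldots,X_{i,n_i}],\qquad n_i\geq0,
\]
and $S$, $T$ denote the polynomial rings in all the $x_{i,j}$ and in all the
$X_{i,j}$. We fix non-zero forms $F_i\in S^{[i]}_d$ and put
\[
F=F_1+\cdots+F_m\in S_d.
\]
The ideal $F_i^\perp$, and any ideal computing the rank of $F_i$, is always
taken in $T^{[i]}$.

Let $\pi_i:T\to T^{[i]}$ be the ring homomorphism which sets the variables
outside $T^{[i]}$ equal to zero. A form $h\in T^{[i]}$ of positive degree
annihilates $F_j$ for $j\neq i$. Hence, for such an $h$,
\begin{equation}\label{proj}
(gh)\circ F=(\pi_i(g)h)\circ F_i\qquad\text{for all } g\in T.
\end{equation}

\begin{thm}\label{bound}
Let $0<e<d$. For each $i$, let $I^{[i]}\subset T^{[i]}$ be an ideal generated in
degree $e$ and not contained in $F_i^\perp$. Let
$(t_1,\ldots,t_m)\in I^{[1]}_e\times\cdots\times I^{[m]}_e$ be general, and set
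$J_i=(F_i^\perp:I^{[i]})+(t_i)\subset T^{[i]}$. Then
\[
e\cdot\rk(F)\geq\sum_{i=1}^m\dim_k T^{[i]}/J_i .
\]
\end{thm}

\begin{proof}
Let $\X$ be the set of points of a minimal Waring decomposition of $F$. Let
$I\subset T$ be the ideal generated by all the $I^{[i]}$, and let
$\Y\subseteq\X$ consist of the points outside the zero set of $I$. By Lemma
\ref{apolar},
\begin{equation}\label{star}
\text{a form in $I$ which vanishes on $\Y$ annihilates $F$.}
\end{equation}
Since the $t_i$ are general, $t_i\circ F_i\neq0$ for every $i$, and
$t=t_1+\cdots+t_m$ vanishes at no point of $\Y$. Rescaling the points does not
affect \eqref{star}, so we may assume that $t=1$ on $\Y$.

Choose monomials forming a basis of $T^{[i]}/J_i$. One of them is $1$, because
$J_i$ is a proper homogeneous ideal. Replace $1$ by $t_i$ and call the resulting
set $B_i$. The $B_i$ consist of forms of positive degree in disjoint sets of
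variables, so their union $B$ has $\sum_i\dim_kT^{[i]}/J_i$ elements. The
following claim gives $|B|\leq e|\Y|\leq e\cdot\rk(F)$, as required.

\smallskip
\emph{Claim: the elements of $B$ whose degrees lie in a given class modulo $e$
are linearly independent as functions on $\Y$.}
\smallskip

Suppose that a non-trivial combination $\sum c_b\,b$ of such elements vanishes
on $\Y$. Discard the terms with $c_b=0$, and let $a$ be the largest degree which
occurs. Then
\[
g=\sum c_b\,t^{(a-\deg b)/e}\,b
\]
is a form vanishing on $\Y$. For $h\in I^{[i]}_e$, apply \eqref{star} to $gh$.
By \eqref{proj} we get $(\pi_i(g)h)\circ F_i=0$, and so
$\pi_i(g)\in F_i^\perp:I^{[i]}\subseteq J_i$. Since $\pi_i(t)=t_i\in J_i$ and
$\pi_i$ kills $B_j$ for $j\neq i$, this says that
\[
\sum_{b\in B_i,\ \deg b=a}c_b\,b\ \in\ J_i\qquad(i=1,\ldots,m).
\]
But $t_i\in J_i$, while the other elements of $B_i$ are independent modulo
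$J_i$. So every $b$ of degree $a$ in our relation is one of the $t_i$. Thus
$a=e$, and there are no terms of lower degree, since their degree would be at
most $a-e=0$. It follows that $g=c_1t_1+\cdots+c_mt_m$, with the $c_i$ not all
zero.

Now $g$ itself lies in $I$, and \eqref{star} gives
\[
c_1(t_1\circ F_1)+\cdots+c_m(t_m\circ F_m)=0.
\]
This is impossible, because the $t_i\circ F_i$ are non-zero forms of degree
$d-e>0$ in disjoint sets of variables.
\end{proof}

\section{Strassen's conjecture for $\MakeLowercase{e}$-computable forms}
\label{strassen}

\begin{thm}\label{main}
If $d\geq2$ and $F_1,\ldots,F_m$ are $e$-computable, then
\[
\rk(F)=\rk(F_1)+\cdots+\rk(F_m).
\]
\end{thm}

\begin{proof}
Let $I^{[i]}$ compute the rank of $F_i$, so that
$\dim_kT^{[i]}/J_i=e\cdot\rk(F_i)>0$ for general $t_i$. Then
$I^{[i]}\not\subset F_i^\perp$, and hence $e\leq d$. If $e=d$, then
$F_i^\perp:I^{[i]}$ contains all the variables of $T^{[i]}$, so
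$d\cdot\rk(F_i)=1$, contrary to $d\geq2$. Thus $e<d$, and Theorem \ref{bound}
gives $\rk(F)\geq\sum_i\rk(F_i)$. Adding minimal decompositions of the $F_i$
gives the other inequality.
\end{proof}

\begin{rem}
In \cite[Theorem 5.5]{CCCGW} the $e$-computable forms $F_i$ are assumed to
satisfy $n_i\geq1$ and $(F_i^\perp)_e=0$. These conditions force $F_i\neq0$ and
$d\geq2$: otherwise some non-zero $D\in T^{[i]}_1$ would annihilate $F_i$, and
so would $D^e$. Hence Theorem \ref{main} contains that result. It also applies
directly to powers of a variable and to Vandermonde determinants, which are
handled in \cite[Theorem 6.1]{CCCGW} by appealing to \cite{CCC} and by changing
coordinates, respectively.
\end{rem}

\section{Forms which are computable in different degrees}\label{mixed}

It is pointed out in \cite[Remark 6.2]{CCCGW} that the method of that paper
needs the same $e$ for all summands. We can remove this restriction by counting
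with power series instead of classes modulo $e$.

\begin{thm}\label{mixedthm}
If $d\geq2$ and each $F_i$ is $e_i$-computable for some $e_i>0$, then
\[
\rk(F)=\rk(F_1)+\cdots+\rk(F_m).
\]
\end{thm}

\begin{proof}
Order the summands so that $e_1\leq\cdots\leq e_m$. Let $I^{[i]}$, generated in
degree $e_i$, compute the rank of $F_i$. As in the proof of Theorem \ref{main},
we have $I^{[i]}\not\subset F_i^\perp$ and $e_i<d$. Let $\X$ be the set of
points of a minimal decomposition of $F$. Let $\Y_i\subseteq\X$ consist of the
points at which $I^{[1]},\ldots,I^{[i-1]}$ vanish but $I^{[i]}$ does not.

\smallskip
\emph{Claim: $\Delta_q=\sum_{i\leq q}e_i\big(|\Y_i|-\rk(F_i)\big)$ is
non-negative for $q=1,\ldots,m$.}
\smallskip

Let $I\subset T$ be generated by $I^{[1]},\ldots,I^{[q]}$, and let
$\Y=\Y_1\cup\cdots\cup\Y_q$. Then \eqref{star} holds. For $i\leq q$ choose
general $t_i\in I^{[i]}_{e_i}$, and define $J_i$ and $B_i$ as in Theorem
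\ref{bound} and its proof. Put $t=t_1+\cdots+t_q$ and
$B=B_1\cup\cdots\cup B_q$, so that $|B|=\sum_{i\leq q}e_i\rk(F_i)$.

For $p\in\Y_i$ with $i\leq q$, the polynomial $t(zp)\in k[z]$ has order exactly
$e_i$ at $z=0$, by the generality of $t_1,\ldots,t_q$. Let $M_p$ be $k[[z]]$,
regarded as a $k[[u]]$-module on which $u$ acts as multiplication by $t(zp)$. It
is free with basis $1,z,\ldots,z^{e_i-1}$. So $M=\bigoplus_{p\in\Y}M_p$ is free
of rank $\sum_{i\leq q}e_i|\Y_i|$.

Suppose that $\Delta_q<0$. Then the elements $(b(zp))_{p\in\Y}$ of $M$, for
$b\in B$, satisfy a non-trivial linear relation with coefficients
$f_b\in k[[u]]$. After dividing by a power of $u$, we may assume that the
$f_b(0)$ are not all zero. Consider the power series in the variables $X_{i,j}$
\[
g=\sum_{b\in B}f_b(t)\,b=w+tv,\qquad\text{where}\quad
w=\sum_{b\in B}f_b(0)\,b
\]
and $v$ has no constant term. The relation says that $g(zp)=0$ for all $p\in\Y$,
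that is, every homogeneous component of $g$ vanishes on $\Y$.

Let $i\leq q$. As before, \eqref{star} and \eqref{proj} show that every
homogeneous component of $\pi_i(g)=\pi_i(w)+t_i\pi_i(v)$ lies in $J_i$. Hence
$\pi_i(w)\in J_i$, and so $f_b(0)=0$ for all $b\in B_i\setminus\{t_i\}$. Thus
$g=\sum_{i\leq q}(c_i+v)t_i$, with constants $c_i$ not all zero. In particular
the homogeneous components of $g$ lie in $I$. Power series act on polynomials by
differentiation, and \eqref{star} gives
\[
0=g\circ F=\sum_{i\leq q}(c_i+v)\circ(t_i\circ F_i).
\]
The $i$-th summand lies in $S^{[i]}$, so each summand must be a constant. But if
$c_i\neq0$, the $i$-th summand has top degree part $c_i(t_i\circ F_i)\neq0$, of
degree $d-e_i>0$. This contradiction proves the Claim.

The sets $\Y_i$ are disjoint, so summation by parts yields
\[
\rk(F)-\sum_{i=1}^m\rk(F_i)\geq\sum_{i=1}^m\big(|\Y_i|-\rk(F_i)\big)
=\frac{\Delta_m}{e_m}
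+\sum_{q=1}^{m-1}\Big(\frac1{e_q}-\frac1{e_{q+1}}\Big)\Delta_q\geq0 .
\]
The other inequality is clear.
\end{proof}

\section{Some examples}\label{examples}

\begin{ex}
Let $F=x_1y_1z_1+x_2y_2z_2$. Each summand has rank $4$, computed by
$I^{[i]}=(X_i)$, and $J_i=(X_i,Y_i^2,Z_i^2)$. Up to scalars, the independent
functions in the proof of Theorem \ref{bound} are
\[
X_1,\ Y_1,\ Z_1,\ Y_1Z_1,\qquad X_2,\ Y_2,\ Z_2,\ Y_2Z_2,
\]
and we recover the known value $\rk(F)=8$. Had we kept the monomial $1$ in both
bases, we would have found only seven functions.
\end{ex}

\begin{ex}
Let $F_1\in k[x,y,z]$ be a form of degree $11$ with
\[
F_1^\perp=\big((X^2+Y^2+Z^2)^2,\ Y^5,\ Z^5\big).
\]
By \cite[Examples 4.15 and 4.23]{CCCGW}, it has rank $25$ and is $2$-computable
but not $1$-computable. The monomial $F_2=x_0x_1^5x_2^5$ has rank $36$ and is
$1$-computable \cite{CCG}. Theorem \ref{mixedthm} gives $\rk(F_1+F_2)=61$. Sums
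of this kind were left open in \cite[Remark 6.2]{CCCGW}.
\end{ex}

\end{document}
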